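# A random walk in its own clock: The Hölderian invariance principle for self-normalized sums without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk is much smoother when plotted against its running sum of squares than when plotted against time. For symmetric increments, Račkauskas and Suquet (2001) proved that this self-normalized polygonal line converges to Brownian motion in Hölder spaces if and only if the increments are attracted to the normal law. They left open whether symmetry can be dropped. We show that it can: centering and attraction to the normal law are necessary and sufficient, in every little Hölder space that carries Brownian motion. More generally, for every iid sequence, the polygonal line is tight, or converges, in these spaces exactly when its endpoint does. The proof follows the approach of Köhne and Mies (2025) and works at Lévy's critical modulus, where only thresholded weak convergence is available. We compute the threshold and obtain the full limit law of the critical seminorm, under attraction to normal and to stable laws. As an application, we construct a multiscale test with a pivotal limit under skewed noise of possibly infinite variance.

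## 1 Introduction

Let $X,X_1,X_2,\dots$ be iid random variables with $P(X\neq0)>0$, and put
$$S_k=\sum_{t=1}^kX_t,\qquad V_k^2=\sum_{t=1}^kX_t^2 .$$
For an index interval $I=(i,j]$, write $S_I=S_j-S_i$ and $V_I^2=V_j^2-V_i^2$. Donsker's theorem concerns the polygonal line with vertices $(k/n,S_k/\sqrt n)$. Statistics that scan over short intervals are not continuous on $C[0,1]$, and they call for convergence in a Hölder norm, as first studied by Lamperti (1962). This requires light tails. For the modulus $h^\theta$ with $0<\theta<1/2$, it is necessary that $P(|X|>x)=o(x^{-p})$, where $p=1/(1/2-\theta)$ (Račkauskas and Suquet, 2004). The reason is that one large increment creates one steep segment.

Račkauskas and Suquet (2001) removed this obstruction by giving each increment an amount of time proportional to its square. Their *adaptive self-normalized process* $\zeta_n$ is the polygonal line on $[0,1]$ with vertices
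$$\left(\frac{V_k^2}{V_n^2},\ \frac{S_k}{V_n}\right),\qquad k=0,\dots,n,$$
and $\zeta_n=0$ if $V_n=0$. For a concave modulus $\rho$, its Hölder seminorm is the scan statistic
$$|\zeta_n|_\rho=\max_{I:\,V_I>0}\frac{|S_I|}{V_n\,\rho(V_I^2/V_n^2)}. \tag{1}$$
Results on this process underlie the self-normalized changepoint procedure of Fryzlewicz (2024).

The endpoint $\zeta_n(1)=S_n/V_n$ is asymptotically standard normal if and only if $\mathbb EX=0$ and $X$ is in the domain of attraction of the normal law, written $X\in\mathrm{DAN}$ (Giné, Götze and Mason, 1997). The same condition governs convergence in the supremum norm (Račkauskas and Suquet, 2001; Csörgő, Szyszkowicz and Wang, 2003). For *symmetric* $X$, Račkauskas and Suquet (2001) showed that it also gives convergence in Hölder norms. For non-symmetric $X$ they needed further conditions, which hold if $\mathbb E|X|^{2+\epsilon}<\infty$, and they left the removal of symmetry open. To our knowledge the question has not been answered since, even for laws of finite variance.

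Under symmetry, one conditions on the absolute values and applies Hoeffding's inequality to the signs. This even works for non-identically distributed variables (Račkauskas and Suquet, 2003). Without symmetry a new obstruction appears: a long run of small increments of equal sign moves the walk while its clock almost stands still. The usual conditions for a central limit theorem do not exclude this.

**Proposition 1.1.** *There is a triangular array of independent centered random variables that satisfies Lindeberg's condition, and whose adaptive self-normalized process has Hölder seminorm tending to infinity in probability for every modulus $h^\theta$, $0<\theta<1/2$.*

Our approach comes from Köhne and Mies (2025), who study the ordinary polygonal line at Lévy's modulus
$$\rho_2(h)=\sqrt{h\log(e/h)} .$$
Tightness fails at this modulus. Their idea is that the short scales nevertheless contribute no more than a deterministic constant $\tau$ to the seminorm, while the long scales obey Donsker's theorem. Hence the seminorm converges in law *above* $\tau$, and convergence for all weaker moduli follows by compactness. They verify the short-scale bound for sub-Gaussian observations. We show that $\zeta_n$ satisfies such a bound without any moment assumption. This gives three results.

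- For every $\rho\gg\rho_2$, the process $\zeta_n$ converges to Brownian motion in $C_0^\rho$ if and only if $\mathbb EX=0$ and $X\in\mathrm{DAN}$ (Theorem 2.5). This settles the problem of Račkauskas and Suquet.
- For an arbitrary law, $\zeta_n$ is tight in $C_0^\rho$ if and only if $S_n/V_n$ is tight, and it converges if and only if $S_n/V_n$ converges (Theorem 2.4 and Corollary 2.7).
- If $S_n/a_n$ has a nondegenerate $\alpha$-stable limit, then $|\zeta_n|_{\rho_2}$ converges in law to the maximum of the seminorm of the limit process and an explicit constant (Theorem 2.6).

Section 2 presents these results, and Section 3 applies them to signal discovery and to heteroskedastic errors. The proofs are in the Appendix.

### Notation

A modulus is a continuous increasing function $\rho$ on $[0,1]$ that vanishes only at $0$. We write $|f|_\rho=\sup_{u\ne v}|f(u)-f(v)|/\rho(|u-v|)$. The same supremum restricted to $|u-v|\le h$ or to $|u-v|\ge h$ is denoted by $|f|_{\rho,\le h}$ or $|f|_{\rho,\ge h}$. The separable Banach space $C_0^\rho$ consists of the continuous $f$ with $|f|_{\rho,\le h}\to0$ as $h\to0$, normed by $\|f\|_\infty+|f|_\rho$. The relation $\rho\gg\rho_2$ means $\rho(h)/\rho_2(h)\to\infty$ as $h\to0$.

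Throughout, $B$ is a standard Brownian motion. By Lévy's theorem, $\sqrt2\le|B|_{\rho_2}<\infty$ almost surely, and $B\in C_0^\rho$ almost surely if and only if $\rho\gg\rho_2$. Weak convergence is denoted by $\Rightarrow$. Following Köhne and Mies (2025), the thresholded weak convergence $\xi_n\Rightarrow_\tau\xi$ means $\xi_n\vee\tau\Rightarrow\xi\vee\tau$. A sequence is stochastically bounded if $\lim_{K\to\infty}\limsup_nP(|\xi_n|>K)=0$. We set $0/0=0$.

## 2 Asymptotic theory

The role of the sub-Gaussian norm is played by the following scale-invariant constant.

**Definition 2.1.** The *self-normalized variance factor* of $X$ is
$$c(X)=\inf\left\{c>0:\ \mathbb E\exp(\lambda X-c\lambda^2X^2)\le1\ \text{ for all }\lambda\in\mathbb R\right\},$$
with $\inf\emptyset=\infty$.

We first give a criterion for martingale-type arrays with a general clock. For each $n$, let $(X_k,D_k)_{k\le n}$ be adapted to a filtration $(\mathcal F_k)$, with $D_k\ge X_k^2$. All of these may depend on $n$. Put $A_k=D_1+\dots+D_k$. Let $W_n$ be the polygonal line with vertices $(A_k/A_n,\,S_k/\sqrt{A_n})$, and $W_n=0$ if $A_n=0$. The choice $D_k=X_k^2$ gives $\zeta_n$. The effective number of steps of the clock at resolution $\delta>0$ is
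$$Q_n(\delta)=\sum_{k=1}^n\min(D_k/\delta,1).$$

**Theorem 2.2.** *Suppose that for some $c>0$,*
$$\mathbb E\left[\exp(\lambda X_k-c\lambda^2D_k)\mid\mathcal F_{k-1}\right]\le1,\qquad\lambda\in\mathbb R,\ k\le n. \tag{C}$$
*Suppose also that for some constants $b_n>0$ and $\gamma\in(0,1]$,*
$$\frac{A_n}{b_n},\qquad\frac{b_n}{A_n},\qquad\sup_{0<h\le1}h^\gamma Q_n(b_nh)\qquad\text{are stochastically bounded.} \tag{N}$$
*Let $\tau=2\sqrt{c\gamma}$. Then for every $t>\tau$,*
$$\lim_{h\to0}\limsup_{n\to\infty}P\left(|W_n|_{\rho_2,\le h}>t\right)=0. \tag{2}$$
*If in addition $W_n\Rightarrow W$ in $C[0,1]$, then*
$$|W_n|_{\rho_2}\Rightarrow_\tau|W|_{\rho_2},\qquad\text{and}\qquad W_n\Rightarrow W\ \text{ in }C_0^\rho\ \text{ for every }\rho\gg\rho_2. \tag{3}$$

For $\gamma=1$, the third requirement in (N) follows from the first, because $hQ_n(b_nh)\le A_n/b_n$.

**Remark 2.3.** Theorem 2.2 is modeled on Theorem 2.2 of Köhne and Mies (2025), and the passage from (2) to (3) is their argument. They obtain (2) by chaining over a dyadic grid. We use a grid of stopping times, which accommodates the random clock. It also yields the factor $\gamma$, which is needed for the exact threshold in the stable case. Condition (C) is a version of the canonical assumption of de la Peña, Klass and Lai (2004). It is classical that it holds with $D_k=X_k^2$ and $c=1/2$ under conditional symmetry.

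We return to iid variables. The next theorem shows that (C) holds, for some $c$, as soon as $S_n/V_n$ is stochastically bounded. This is what replaces symmetry.

**Theorem 2.4.** *The following are equivalent.*

1. *$S_n/V_n$ is stochastically bounded.*
2. *$c(X)<\infty$.*
3. *$|\zeta_n|_{\rho_2}$ is stochastically bounded.*
4. *$\zeta_n$ is tight in $C_0^\rho$ for every $\rho\gg\rho_2$.*

Giné, Götze and Mason (1997) showed that statement 1 forces $S_n/V_n$ to be uniformly sub-Gaussian. Statement 3 is a pathwise counterpart: bounded endpoints force Lévy's modulus of continuity on the whole path. Griffin (2002) characterized statement 1 by a condition on truncated moments. Our proof passes through his condition, and includes the short argument for its necessity.

Our main result is the following.

**Theorem 2.5.** *Let $\rho\gg\rho_2$. Then $\zeta_n\Rightarrow B$ in $C_0^\rho$ if and only if $\mathbb EX=0$ and $X\in\mathrm{DAN}$.*

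The class of moduli cannot be enlarged, since $B\notin C_0^\rho$ for all other $\rho$.

We can also describe what happens at $\rho_2$ itself, and we do so for all stable limits at once. Suppose that for some constants $a_n>0$,
$$S_n/a_n\Rightarrow L(1),\qquad L\text{ a nondegenerate stable Lévy process of index }\alpha\in(0,2]. \tag{S-$\alpha$}$$
For $\alpha=2$, this is equivalent to $\mathbb EX=0$ and $X\in\mathrm{DAN}$. Let $[L]$ be the quadratic variation of $L$. For each $u\in[0,1]$, join the points $([L](u-),L(u-))$ and $([L](u),L(u))$ by a segment. By Lemma A.3, the result is the graph of a continuous function $M_L$. Put
$$Z(u)=\frac{M_L\big(u\,[L](1)\big)}{\sqrt{[L](1)}},\qquad u\in[0,1].$$
For $\alpha=2$, the process $Z$ is a standard Brownian motion. For $\alpha<2$, its endpoint has the limit law found by Logan, Mallows, Rice and Shepp (1973).

**Theorem 2.6.** *Under* (S-$\alpha$), *we have $c(X)<\infty$ and $\zeta_n\Rightarrow Z$ in $C_0^\rho$ for every $\rho\gg\rho_2$. Moreover,*
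$$|\zeta_n|_{\rho_2}=\max_{I:\,V_I>0}\frac{|S_I|}{V_I\sqrt{\log(eV_n^2/V_I^2)}}\ \Rightarrow\ |Z|_{\rho_2}\vee\sqrt{2\alpha\,c(X)}. \tag{4}$$

The convergence in (4) is ordinary weak convergence, so it also describes the law below the threshold. The constant is attained on intervals of logarithmic length. The proof of this uses the block argument of Erdős and Rényi (1970), with exponents of the kind that govern the self-normalized large deviations of Shao (1997).

Combined with the classification of Chistyakov and Götze (2004), these results reduce the Hölderian limit theorem to a one-dimensional one.

**Corollary 2.7.** *Let $\rho\gg\rho_2$. Then $\zeta_n$ converges weakly in $C_0^\rho$ if and only if $S_n/V_n$ converges in distribution.*

In the Gaussian case, the limit in (4) is $|B|_{\rho_2}\vee2\sqrt{c(X)}$. The threshold has no effect when $c(X)=1/2$. The next proposition shows that it is raised by asymmetry, and not by heavy tails.

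**Proposition 2.8.** *Let $\mathbb EX=0$ and $X\in\mathrm{DAN}$.*

1. *$c(X)\ge1/2$, with equality if $X$ is symmetric.*
2. *If $\mathbb E|X|^3<\infty$ and $\mathbb EX^3\neq0$, then $c(X)>1/2$.*
3. *If $P(X=x)=w>0$ for some $x\neq0$, then $c(X)\ge1/(4\log(1/w))$.*

In particular, the threshold is arbitrarily large for suitable centered two-point laws. Thus symmetry is superfluous for every $\rho\gg\rho_2$, but asymmetry can change the limit at $\rho_2$.

## 3 Statistical applications

### 3.1 Signal discovery

Consider observations
$$Y_t=\mu_n\mathbf 1(t\in I_n)+\eta_t,\qquad t=1,\dots,n,$$
with iid noise $\eta_t$ and an unknown interval $I_n$ of length $l_n$. We wish to test $\mu_n=0$. In this subsection, $S_I$ and $V_I$ are computed from the $Y_t$.

By Theorem 2.6, the statistic in (4) can be calibrated by the quantiles of $|B|_{\rho_2}$ whenever these exceed $2\sqrt{c(\eta_1)}$. This constant is unknown in practice. It can be eliminated by mixing the intrinsic clock with ordinary time. Define
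$$T_n=\max_I\frac{|S_I|}{V_n\,\rho_2(h_I)},\qquad h_I=\frac13\,\frac{V_I^2}{V_n^2}+\frac23\,\frac{|I|}{n}.$$
Normalizers that combine realized and expected variation appear in Bercu and Touati (2008). The weights $1/3$ and $2/3$ are those of Delyon (2009).

**Theorem 3.1.** *If $\mu_n=0$, $\mathbb E\eta_1=0$ and $\eta_1\in\mathrm{DAN}$, then $T_n\Rightarrow|B|_{\rho_2}$. If the noise is centered with finite variance and*
$$\frac{l_n\min(\mu_n^2,1)}{\log(en/l_n)}\to\infty,$$
*then $T_n\to\infty$ in probability.*

The limit has no threshold, and the statistic has no minimal interval length. For bounded $\mu_n$, the detection rate is the one that is optimal in Gaussian noise (Dümbgen and Spokoiny, 2001). The test of Köhne and Mies (2025) has the same limit, and they tabulate its quantiles. Their guarantee requires sub-Gaussian noise and a sufficiently small level, and Theorem 3.1 needs neither. On the other hand, their test also detects large signals of less than logarithmic length, which Theorem 3.1 does not cover.

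### 3.2 Heteroskedastic errors

Condition (C) holds for all $\lambda$ simultaneously, so it survives multiplication by a predictable factor. Let $X_t=\sigma_t\epsilon_t$, where $\sigma_t$ is $\mathcal F_{t-1}$-measurable and may depend on $n$. The $\epsilon_t$ are iid with mean zero and unit variance, and $\epsilon_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$.

**Corollary 3.2.** *Suppose that $a_n^{-2}\sum_{t\le un}\sigma_t^2\to\Sigma(u)$ in probability for each $u\in[0,1]$, where $\Sigma$ is deterministic, continuous and strictly increasing. Then $\zeta_n\Rightarrow B$ in $C_0^\rho$ for every $\rho\gg\rho_2$. Moreover, $|\zeta_n|_{\rho_2}\Rightarrow_\tau|B|_{\rho_2}$ with $\tau=2\sqrt{c(\epsilon_1)}<\infty$.*

This covers deterministic variance profiles and, by the ergodic theorem, stationary ergodic GARCH processes with finite variance. The limit does not involve $\Sigma$, so no estimate of the variance profile is needed.

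## Appendix A. Proofs

We start with two standard facts on Hölder norms. The first is the form of the Arzelà–Ascoli theorem used by Köhne and Mies (2025), and the second justifies (1).

**Lemma A.1.** *(a) If $\rho\gg\rho_2$, then $\{f:f(0)=0,\ |f|_{\rho_2}\le R\}$ is compact in $C_0^\rho$. (b) If $\rho$ is concave and $f$ is a polygonal line, then the supremum defining $|f|_\rho$ is attained at a pair of vertices.*

*Proof.* (a) The set is compact in $C[0,1]$ and contained in $C_0^\rho$. The two topologies agree on it, because any two of its elements satisfy
$$|f-g|_\rho\le\frac{2\|f-g\|_\infty}{\rho(h)}+2R\sup_{0<s\le h}\frac{\rho_2(s)}{\rho(s)},\qquad h\in(0,1].$$

(b) Let $T$ be the maximum over pairs of vertices, and let $u\le v$ range over two given linear pieces. The pairs $(u,v)$ form a rectangle or a triangle. On this set, $|f(v)-f(u)|-T\rho(v-u)$ is convex and is nonpositive at the corners. Hence it is nonpositive throughout. ∎

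### Proof of Proposition 1.1

Row $n\ge2$ has $2n$ independent entries. The first $n$ equal $\pm n^{-1/2}$ with equal probabilities. With $p=1/(n\log n)$, the last $n$ equal $p$ with probability $1-p$, and $p-1$ with probability $p$. All entries are centered. The last $n$ have total variance at most $1/\log n$, so Lindeberg's condition holds.

With probability at least $1-1/\log n$, the last $n$ entries all equal $p$. For $I=(n,2n]$ we then have
$$S_I=\frac1{\log n},\qquad V_I^2=\frac1{n\log^2n},\qquad V_{2n}^2=1+V_I^2 .$$
The term of (1) belonging to $I$ is then asymptotic to $(n\log^2n)^\theta/\log n$, which diverges. ∎

### Proof of Theorem 2.2

Let $M:[0,A_n]\to\mathbb R$ be the polygonal line with vertices $(A_k,S_k)$, so that $W_n(u)=M(uA_n)/\sqrt{A_n}$. Put
$$\omega(h)=\sup\{|M(t)-M(s)|:\ s,t\in[0,A_n],\ |t-s|\le h\}.$$
Since $X_k^2\le D_k$, each linear piece satisfies
$$|M(t)-M(s)|=\frac{|X_k|}{D_k}\,|t-s|\le\sqrt{|t-s|},\qquad s,t\in[A_{k-1},A_k]. \tag{5}$$

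**Lemma A.2.** *Assume* (C). *For all $h,y,m>0$ and $\epsilon\in(0,1]$,*
$$P\Big(\omega(h)>\sqrt h\,\big[(2+4\epsilon)\sqrt{cy}+3\big],\ \ Q_n(\epsilon^2h)\le m\Big)\le4(m+1)e^{-y}. \tag{6}$$
*Moreover, for all $g,\delta>0$,*
$$\omega(g)\le(Q_n(\delta)+1)\,\omega(\delta)+Q_n(\delta)\sqrt g. \tag{7}$$

*Proof.* Given $\delta>0$, define stopping times by $\nu_0=0$ and
$$\nu_{r+1}=\min\{k\in(\nu_r,n]:\ A_k-A_{\nu_r}>\delta\},\qquad\min\emptyset=\infty .$$
Each completed block $(\nu_r,\nu_{r+1}]$ contributes at least $1$ to $Q_n(\delta)$. Hence $\nu_r=\infty$ for $r>Q_n(\delta)$.

Separate the last step from each completed block. This splits $[0,A_n]$ into at most $Q_n(\delta)+1$ intervals of length at most $\delta$ and at most $Q_n(\delta)$ linear pieces. Together with (5), this proves (7).

For (6), take $\delta=\epsilon^2h$. For $g\in\{\delta,h\}$, let $E_{r,g}$ be the event that $\nu_r<\infty$ and some $j\in[\nu_r,n]$ satisfies
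$$A_j-A_{\nu_r}\le g\qquad\text{and}\qquad|S_j-S_{\nu_r}|>2\sqrt{cyg}.$$
By (C), the process
$$j\mapsto\exp\{\lambda(S_j-S_{j\wedge\nu_r})-c\lambda^2(A_j-A_{j\wedge\nu_r})\}$$
is a nonnegative supermartingale that starts at $1$. On $E_{r,g}$ it exceeds $e^{2y-y}=e^y$ for one of the two values $\lambda=\pm\sqrt{y/(cg)}$. The maximal inequality gives $P(E_{r,g})\le2e^{-y}$. Thus the union of the $E_{r,g}$ over $0\le r\le m$ and $g\in\{\delta,h\}$ has probability at most $4(m+1)e^{-y}$.

Suppose that none of these events occurs and that $Q_n(\delta)\le m$. Let $0\le t-s\le h$. If $[s,t]$ contains no $A_k$, then (5) suffices. Otherwise, let $i\le j$ be the smallest and the largest index with $A_i,A_j\in[s,t]$. By (5),
$$|M(t)-M(s)|\le|S_j-S_i|+2\sqrt h .$$
Choose $r$ with $\nu_r\le i<\nu_{r+1}$. Every $k\le n$ with $\nu_r\le k<\nu_{r+1}$ has $A_k-A_{\nu_r}\le\delta$, and therefore $|S_k-S_{\nu_r}|\le2\epsilon\sqrt{cyh}$.

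If $j<\nu_{r+1}$, it follows that $|S_j-S_i|\le4\epsilon\sqrt{cyh}$. If $\nu:=\nu_{r+1}\le j$, then $X_\nu^2\le A_j-A_i\le h$, and
$$|S_j-S_i|\le|S_{\nu-1}-S_i|+|X_\nu|+|S_j-S_\nu|\le4\epsilon\sqrt{cyh}+\sqrt h+2\sqrt{cyh}.$$
In both cases, $|M(t)-M(s)|\le\sqrt h\,[(2+4\epsilon)\sqrt{cy}+3]$. ∎

*Proof of (2).* Rescaling does not affect (C), so we may assume $b_n=1$. Fix $t>\tau$. Choose $\gamma'>\gamma$ and $\epsilon,\theta\in(0,1)$ such that
$$(2+4\epsilon)\sqrt{c\gamma'/\theta}<t .$$
For $K\ge1$, let $G_n$ be the event that $1/K\le A_n\le K$ and $Q_n(h)\le Kh^{-\gamma}$ for all $h\in(0,1]$.

Apply (6) with $h_l=\theta^l$, $y=\gamma'\log(1/h_l)$ and $m=K(\epsilon^2h_l)^{-\gamma}$. This shows that, on $G_n$,
$$\omega(h_l)\le\sqrt{h_l}\,\Big[(2+4\epsilon)\sqrt{c\gamma'\log(1/h_l)}+3\Big]\qquad\text{for all }l\ge l_0, \tag{8}$$
except on an event of probability at most
$$\pi(l_0)=\sum_{l\ge l_0}4\big(K\epsilon^{-2\gamma}h_l^{-\gamma}+1\big)h_l^{\gamma'} .$$
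This bound does not depend on $n$, and it tends to zero as $l_0\to\infty$.

Assume $G_n$ and (8), and let $0<|u-v|=h\le h_{l_0}/K$. Choose $l\ge l_0$ with $h_{l+1}<hA_n\le h_l$. Then $h_l\le hA_n/\theta$ and $1/h_l\le K/h$, so
$$|W_n(u)-W_n(v)|\le\frac{\omega(h_l)}{\sqrt{A_n}}\le\sqrt{h/\theta}\,\Big[(2+4\epsilon)\sqrt{c\gamma'\log(K/h)}+3\Big].$$
The right side is at most $t\rho_2(h)$ for all $h$ below a deterministic bound that does not depend on $n$. Hence the left side of (2) is at most $\pi(l_0)+\limsup_nP(G_n^c)$. Let $l_0\to\infty$ and then $K\to\infty$, using (N).

*Proof of (3).* For fixed $h>0$, the map $f\mapsto|f|_{\rho_2,\ge h}$ is continuous on $C[0,1]$. Thus $|W_n|_{\rho_2,\ge h}\Rightarrow|W|_{\rho_2,\ge h}$, and this limit increases to $|W|_{\rho_2}$ as $h\downarrow0$. The map $f\mapsto|f|_{\rho_2,\le h}$ is lower semicontinuous. So (2) and the portmanteau theorem show that $|W|_{\rho_2}<\infty$ almost surely.

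For $t>\tau$, on the event $|W_n|_{\rho_2,\le h}\le t$ we have
$$0\le\big(|W_n|_{\rho_2}\vee\tau\big)-\big(|W_n|_{\rho_2,\ge h}\vee\tau\big)\le t-\tau .$$
By (2) and Theorem 3.2 of Billingsley (1999), we obtain $|W_n|_{\rho_2}\vee\tau\Rightarrow|W|_{\rho_2}\vee\tau$.

In particular, $|W_n|_{\rho_2}$ is stochastically bounded. By Lemma A.1(a), the sequence $W_n$ is tight in $C_0^\rho$. Every limit point has the finite-dimensional distributions of $W$, which proves the second claim. ∎

### Proof of Theorem 2.4

Statement 3 implies statement 4 by Lemma A.1(a). Statement 4 implies statement 1 because $\zeta_n(1)=S_n/V_n$. For the two remaining implications, put
$$q(r)=\mathbb E\min(X^2/r^2,1),\qquad m(r)=r^{-1}\,\mathbb E\big[X\mathbf 1(|X|\le r)\big],\qquad r>0 .$$
The function $q$ is positive, continuous and nonincreasing, with $q(0+)=P(X\ne0)$ and $q(\infty)=0$.

*Statement 1 implies statement 2.* We first show Griffin's condition,
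$$\kappa:=1\vee\sup_{r>0}\frac{|m(r)|}{q(r)}<\infty .$$
Since $|m|\le1$, the ratio is bounded on bounded sets. Suppose that it diverges along a sequence $r\to\infty$. Put $n=\lfloor1/(4q(r))\rfloor$ and $X_k'=r^{-1}X_k\mathbf 1(|X_k|\le r)$, and consider the events
$$\max_{k\le n}|X_k|>r,\qquad\sum_{k\le n}X_k'^2>1,\qquad\Big|\sum_{k\le n}X_k'-n\,m(r)\Big|>1 .$$
Each has probability at most $nq(r)\le1/4$, by the union bound, Markov's inequality and Chebyshev's inequality, respectively. So with probability at least $1/4$, we have $V_n\le r$ and $|S_n|\ge r(n|m(r)|-1)$. Since $n|m(r)|\to\infty$, this contradicts statement 1.

Next, for $|\theta|\le1/4$ and all real $z$,
$$e^{\theta z-z^2}\le1+\theta z\mathbf 1(|z|\le1)-\tfrac14\min(z^2,1). \tag{9}$$
Indeed, for $|z|>1$ the left side is at most $e^{-3/4}<3/4$. For $|z|\le1$ it is at most
$$e^{\theta z}\big(1-\tfrac12z^2\big)\le1+\theta z+\tfrac1{16}z^2-\tfrac12e^{-1/4}z^2\le1+\theta z-\tfrac14z^2 .$$
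Take $z=X/r$ and $\theta=\pm1/(4\kappa)$ in (9). Then for every $r>0$,
$$\mathbb E\exp\Big(\frac{\theta X}r-\frac{X^2}{r^2}\Big)\le1+\frac{|m(r)|}{4\kappa}-\frac{q(r)}4\le1 .$$
The ratio $\lambda=\theta/r$ ranges over all nonzero reals, and $1/r^2=16\kappa^2\lambda^2$. Hence $c(X)\le16\kappa^2$.

*Statement 2 implies statement 3.* Condition (C) holds with $D_k=X_k^2$ and any $c>c(X)$. Condition (N) may fail, so we use Lemma A.2 directly.

Fix $K\ge2$. For large $n$, choose $\delta_n$ with $\mathbb EQ_n(\delta_n)=nq(\sqrt{\delta_n})=K$. As $Q_n(\delta_n)$ is a sum of independent variables with values in $[0,1]$, its variance is at most $K$. The event
$$G_n=\{K/2\le Q_n(\delta_n)\le2K\}$$
therefore has probability at least $1-4/K$. On $G_n$ we have $V_n^2\ge\delta_nQ_n(\delta_n)\ge\delta_n$. Also, $Q_n(h_l)\le2^{l+1}K$ on $G_n$, where $h_l=2^{-l}\delta_n$ and $l\ge0$.

Apply (6) with $h=h_l$, $\epsilon=1$, $m=2^{l+1}K$ and $y=2l+2\log K$. The error probabilities sum to at most $14/K$. So with probability at least $1-18/K$, the event $G_n$ occurs and
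$$\omega(h_l)\le K_1\sqrt{h_l(l+1)}\qquad\text{for all }l\ge0 .$$
Here and below, the constants $K_i$ depend only on $K$ and $c$. On this event, for $g\le\delta_n$,
$$\omega(g)\le K_2\sqrt{g\log(e\delta_n/g)}\le K_2\sqrt{g\log(eV_n^2/g)} .$$
For $\delta_n<g\le V_n^2$, inequality (7) gives
$$\omega(g)\le(2K+1)K_1\sqrt{\delta_n}+2K\sqrt g\le K_3\sqrt g .$$
Thus $P(|\zeta_n|_{\rho_2}>K_2\vee K_3)\le18/K$ for all large $n$. ∎

### Proof of Theorems 2.5 and 2.6

The following lemma supplies convergence in $C[0,1]$. For a càdlàg path $p:[0,1]\to\mathbb R^2$, let $\Gamma(p)$ be the union of the segments $[p(u-),p(u)]$ over $u\in[0,1]$, where $p(0-)=p(0)$.

**Lemma A.3.** *Let $p=(v,x)$ be a random càdlàg path with $p(0)=0$. Suppose that $v$ is strictly increasing, and that $x$ is continuous wherever $v$ is. Then $\Gamma(p)$ is the graph of a continuous function $M_p$ on $[0,v(1)]$. If*
$$p_n(u)=\big(A_{\lfloor nu\rfloor}/b_n,\ S_{\lfloor nu\rfloor}/\sqrt{b_n}\big)$$
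*converges weakly to $p$ in the Skorokhod space $D([0,1],\mathbb R^2)$, then $W_n\Rightarrow W$ in $C[0,1]$, where $W(u)=M_p(uv(1))/\sqrt{v(1)}$.*

*Proof.* The set $\Gamma(p)$ is compact and meets each vertical line over $[0,v(1)]$ exactly once. It is therefore the graph of a continuous function.

By Skorokhod's representation, we may assume that $p_n\to p$ almost surely. The map $\Gamma$ is invariant under time changes, and it is $1$-Lipschitz from the uniform distance to the Hausdorff distance. Hence $\Gamma(p_n)\to\Gamma(p)$, and also $p_n(1)\to p(1)$. After both axes are rescaled, the graph of $W_n$ converges to that of $W$ in the Hausdorff distance. Since $W$ is uniformly continuous, $\|W_n-W\|_\infty\to0$. ∎

We use the following classical consequences of (S-$\alpha$).

- We have $a_n=n^{1/\alpha+o(1)}$. For $\alpha<2$, the function $q$ is regularly varying with index $-\alpha$, and $nq(a_n)$ is bounded (Bingham, Goldie and Teugels, 1987, Section 8.3).
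- The pair $(V_n^2/a_n^2,\,S_n/a_n)$ converges in law to $([L](1),L(1))$. For $\alpha=2$ this is Raikov's theorem, and for general $\alpha$ see Corollary 2.2 of Csörgő and Hu (2012).
- For row-wise iid arrays in $\mathbb R^d$, convergence of the row sums to the value of a Lévy process at time $1$ implies convergence of the partial sum processes in the Skorokhod space (Kallenberg, 2002, Theorem 16.14).

*Step 1: convergence in $C_0^\rho$.* The process $[L]$ is strictly increasing, and $\Delta[L]=(\Delta L)^2$. So the last two facts and Lemma A.3 give $\zeta_n\Rightarrow Z$ in $C[0,1]$. In particular, $S_n/V_n$ is stochastically bounded, and Theorem 2.4 gives $c(X)<\infty$.

Thus (C) holds for every $c>c(X)$. Since $0<[L](1)<\infty$, condition (N) holds with $b_n=a_n^2$ and $\gamma=1$. By Theorem 2.2, $\zeta_n\Rightarrow Z$ in $C_0^\rho$.

For $\alpha=2$, this is the sufficiency part of Theorem 2.5. Conversely, $\zeta_n\Rightarrow B$ implies $S_n/V_n\Rightarrow\mathcal N(0,1)$. By Giné, Götze and Mason (1997), this forces $\mathbb EX=0$ and $X\in\mathrm{DAN}$. Theorem 2.5 is proved.

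*Step 2: convergence above the threshold.* Let $\alpha<2$ and $\alpha/2<\gamma'<\gamma<1$. Potter's bounds give $r_0$ and $K$ such that
$$q(r)\le K(r'/r)^{2\gamma'}q(r')\qquad\text{for }r_0\le r\le r' .$$
After enlarging $K$, this also holds for $r<r_0\le r'$, because $q(r)\le1$ and $q(r_0)>0$. So for large $n$ and all $h\in(0,1]$,
$$\mathbb EQ_n(a_n^2h)=nq(a_n\sqrt h)\le K'h^{-\gamma'} .$$
It follows that
$$\mathbb E\sup_{0<h\le1}h^\gamma Q_n(a_n^2h)\le\sum_{l\ge0}2^{-l\gamma}\,\mathbb EQ_n(a_n^22^{-l-1})\le K'\sum_{l\ge0}2^{-l\gamma+(l+1)\gamma'}<\infty .$$
Thus (N) holds for every $\gamma\in(\alpha/2,1)$. For $\alpha=2$ it holds with $\gamma=1=\alpha/2$.

Theorem 2.2 now gives $|\zeta_n|_{\rho_2}\Rightarrow_{\tau'}|Z|_{\rho_2}$ for every $\tau'>\tau:=\sqrt{2\alpha c(X)}$. Replacing $\tau'$ by $\tau$ changes both sides by at most $\tau'-\tau$. Hence
$$|\zeta_n|_{\rho_2}\vee\tau\Rightarrow|Z|_{\rho_2}\vee\tau. \tag{10}$$

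*Step 3: the threshold is attained.* Let $0<c<c(X)$. There is $\lambda\ne0$ such that the variables $\xi_t=\lambda X_t-c\lambda^2X_t^2$ satisfy $\mathbb Ee^{\xi_1}>1$. Let $\Lambda(\theta)=\log\mathbb Ee^{\theta\xi_1}$, and let $\Lambda^*\ge0$ be its Legendre transform. As $\Lambda$ is convex and lower semicontinuous,
$$0<\Lambda(1)=\sup_x\,\{x-\Lambda^*(x)\}.$$
So there are numbers $x,\beta,\beta'$ with $0\le\Lambda^*(x)<\beta'<\beta<x$.

Cramér's lower bound holds for every law on $\mathbb R$ (Dembo and Zeitouni, 1998, Theorem 2.2.3). Applied to the open set $(\beta,\infty)$, it gives
$$P(\xi_1+\dots+\xi_k>\beta k)\ge e^{-\beta'k}\qquad\text{for large }k .$$
Take $k=\lceil\beta^{-1}\log n\rceil$. There are $\lfloor n/k\rfloor$ disjoint blocks of length $k$. Each has $\xi$-sum above $\log n$ with probability at least $e^{-\beta'}n^{-\beta'/\beta}$, independently of the others. Since $\beta'<\beta$, with probability tending to one some block $I$ satisfies
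$$\lambda S_I>\log n+c\lambda^2V_I^2\ge2|\lambda|V_I\sqrt{c\log n}.$$
For this block, $\log n<|\lambda S_I|\le|\lambda|\sqrt k\,V_I$, so $V_I\ge1$ when $n$ is large. Also, $\log(eV_n^2)=(2/\alpha+o_P(1))\log n$. By (1), with probability tending to one,
$$|\zeta_n|_{\rho_2}\ge2\sqrt{\frac{c\log n}{\log(eV_n^2)}}=\sqrt{2\alpha c}+o_P(1).$$
Since $c<c(X)$ was arbitrary, $(|\zeta_n|_{\rho_2}\vee\tau)-|\zeta_n|_{\rho_2}\to0$ in probability. Together with (10), this proves (4). ∎

### Proof of Corollary 2.7

Necessity is clear. Suppose that $S_n/V_n\Rightarrow\xi$. By Theorems 1.1 and 1.2 of Chistyakov and Götze (2004), there are two cases.

If $P(|\xi|=1)<1$, then $X$ is attracted to a stable law of some index $\alpha$. Moreover, $\mathbb EX=0$ if $\alpha>1$. If $\alpha=1$, the stable law is Cauchy and $n\,\mathbb E\sin(X/a_n)$ converges. These conditions imply (S-$\alpha$), see Lemma 3.1 of Csörgő and Hu (2012). So Theorem 2.6 applies.

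If $P(|\xi|=1)=1$, then $P(|X|>x)$ is slowly varying. By Darling (1952), $\sum_{k\le n}|X_k|/\max_{k\le n}|X_k|\to1$ in probability. Thus $\zeta_n$ is linear on an interval of length $1-o_P(1)$, and its total variation outside this interval is $o_P(1)$. Hence $\sup_u|\zeta_n(u)-u\zeta_n(1)|\to0$ in probability, and $\zeta_n$ converges weakly in $C[0,1]$ to $u\mapsto u\xi$. By Theorem 2.4, the sequence is tight in $C_0^\rho$, so it converges there as well. ∎

### Proof of Proposition 2.8

1. Choose $a_n$ with $S_n/a_n\Rightarrow\mathcal N(0,1)$. For $c>c(X)$ we have $\mathbb E\exp(S_n/a_n-cV_n^2/a_n^2)\le1$. Fatou's lemma gives $e^{1/2-c}\le1$, so $c(X)\ge1/2$. For symmetric $X$, the inequality $\cosh y\le e^{y^2/2}$ gives $c(X)\le1/2$.

2. The function $e^{y-y^2/2}-1-y+y^3/3$ is bounded in absolute value by a multiple of $\min(y^4,|y|^3)$. By dominated convergence,
$$\mathbb E\exp(\lambda X-\lambda^2X^2/2)=1-\lambda^3\,\mathbb EX^3/3+o(|\lambda|^3).$$
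This exceeds $1$ for some $\lambda$. By continuity, it still does when $1/2$ is replaced by a slightly larger constant.

3. For $c>c(X)$, the choice $\lambda=1/(2cx)$ gives $we^{1/(4c)}\le1$. ∎

### Proof of Theorem 3.1

*The null hypothesis.* Choose $a_n$ with $S_n/a_n\Rightarrow\mathcal N(0,1)$. Let $m_n$ and $s_n^2$ be the mean and the variance of $\eta_1\mathbf 1(|\eta_1|\le a_n)$. The normal convergence criterion and Raikov's theorem give
$$nP(|\eta_1|>a_n)\to0,\qquad\frac{nm_n}{a_n}\to0,\qquad\frac{ns_n^2}{a_n^2}\to1,\qquad\frac{V_n^2}{a_n^2}\to1\ \text{ in probability}.$$
We apply Theorem 2.2 to
$$X_t=\eta_t\mathbf 1(|\eta_t|\le a_n)-m_n,\qquad D_t=X_t^2+2s_n^2 .$$

Delyon's inequality states that $e^{x-x^2/6}\le1+x+x^2/3$ for all real $x$. It holds because $\log(1+x+x^2/3)-x+x^2/6$ vanishes at $0$ and has derivative $x^3/(9+9x+3x^2)$. Consequently,
$$\mathbb E\exp(\lambda X_t-\lambda^2X_t^2/6)\le1+\lambda^2s_n^2/3\le\exp(2\lambda^2s_n^2/6),$$
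which is (C) with $c=1/6$.

With probability tending to one, $X_t=\eta_t-m_n$ for all $t\le n$, and we work on this event. With $b_n=a_n^2$, the paths $p_n$ of Lemma A.3 converge to $(3u,B(u))$. Hence $W_n\Rightarrow B/\sqrt3$ in $C[0,1]$, and (N) holds with $\gamma=1$. Theorem 2.2 gives
$$\sqrt3\,|W_n|_{\rho_2}\vee\sqrt2\ \Rightarrow\ |B|_{\rho_2}\vee\sqrt2=|B|_{\rho_2}.$$
By lower semicontinuity, $P(\sqrt3\,|W_n|_{\rho_2}>t)\to1$ for every $t<\sqrt2$. Therefore $\sqrt3\,|W_n|_{\rho_2}\Rightarrow|B|_{\rho_2}$.

It remains to compare this with $T_n$. Write $A_I=\sum_{t\in I}D_t$ and $\hat A_I=V_I^2+2|I|V_n^2/n=3V_n^2h_I$. By Lemma A.1(b),
$$\sqrt3\,|W_n|_{\rho_2}=\max_I\frac{\big|S_I-|I|m_n\big|}{\sqrt{A_n/3}\;\rho_2(A_I/A_n)} .$$
Using $|S_I|\le\sqrt{|I|}\,V_I$, we find
$$|A_I-\hat A_I|\le\frac{|m_n|}{s_n}\big(V_I^2+|I|s_n^2\big)+|I|m_n^2+2|I|\,\Big|s_n^2-\frac{V_n^2}n\Big| .$$
Since $m_n/s_n\to0$ and $V_n^2/(ns_n^2)\to1$ in probability, it follows that $\max_I|A_I/\hat A_I-1|\to0$ in probability. As $\rho_2$ is increasing and concave, the denominators in the two statistics agree up to a factor $1+o_P(1)$, uniformly in $I$.

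Finally, $\rho_2(h_I)\ge h_I\ge2|I|/(3n)$, so
$$\max_I\frac{|I|\,|m_n|}{V_n\,\rho_2(h_I)}\le\frac{3n|m_n|}{2V_n}=o_P(1).$$
Thus $T_n=\sqrt3\,|W_n|_{\rho_2}+o_P(1)$, which proves the first claim.

*The alternative.* Let $I=I_n$ and $\sigma^2=\operatorname{Var}(\eta_1)$. Since $l_n\mu_n^2\to\infty$, we have $S_I=l_n\mu_n(1+o_P(1))$. Moreover,
$$\mathbb E[V_n^2h_I]\le l_n(\sigma^2+\mu_n^2),\qquad\log(e/h_I)\le2\log(en/l_n).$$
By Markov's inequality,
$$\frac1{T_n^2}\le\frac{V_n^2h_I\log(e/h_I)}{S_I^2}=O_P\left(\frac{(\sigma^2+\mu_n^2)\log(en/l_n)}{l_n\mu_n^2}\right)=o_P(1).\qquad∎$$

### Proof of Corollary 3.2

Theorem 2.4 gives $c(\epsilon_1)<\infty$. Apply Definition 2.1 conditionally on $\mathcal F_{t-1}$, with $\lambda\sigma_t$ in place of $\lambda$. This yields (C) with $D_t=X_t^2$, for every $c>c(\epsilon_1)$.

Since $\Sigma$ is continuous, $\sigma^*=\max_{t\le n}|\sigma_t|$ is $o_P(a_n)$. Put $g(x)=\mathbb E[\epsilon_1^2\mathbf 1(|\epsilon_1|>x)]$. For every $\delta>0$,
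$$a_n^{-2}\sum_{t\le n}\mathbb E\big[X_t^2\mathbf 1(|X_t|>\delta a_n)\mid\mathcal F_{t-1}\big]\le g(\delta a_n/\sigma^*)\;a_n^{-2}\sum_{t\le n}\sigma_t^2=o_P(1).$$
Under this conditional Lindeberg condition, convergence of the sums of conditional variances implies convergence of both the sums of squares and the partial sum process (Jacod and Shiryaev, 2003, Theorem VIII.3.33). That is,
$$\big(V_{\lfloor nu\rfloor}^2/a_n^2,\ S_{\lfloor nu\rfloor}/a_n\big)\Rightarrow\big(\Sigma(u),B(\Sigma(u))\big).$$
By Lemma A.3, $\zeta_n$ converges in $C[0,1]$ to $B(\Sigma(1)\,\cdot)/\sqrt{\Sigma(1)}$, which is a standard Brownian motion. Apply Theorem 2.2 with $b_n=a_n^2$ and $\gamma=1$, and let $c\downarrow c(\epsilon_1)$ as in the derivation of (10). ∎
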